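\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbb{I}}
\renewcommand{\d}{{\rm d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\dimh}{\dim_{_{\rm H}}}
\newcommand{\dimp}{\dim_{_{\rm P}}}
\newcommand{\dimm}{\dim_{_{\rm M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf On the short-time peaks of the stochastic heat equation:\\
an elementary proof of multifractality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\dot u=\frac12u''+\sigma(u)\xi$ on $(0,\infty)\times\R$ with
$u(0)\equiv1$, where $\xi$ is space-time white noise, $\sigma$ is Lipschitz,
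and $\sigma(1)\ne0$. Huang and Khoshnevisan \cite{HK} found the Hausdorff and
packing dimensions of the set of points $x$ at which $u(t,x)-1$ has peaks of
size $c\,t^{1/4}\sqrt{\log(1/t)}$ as $t\downarrow0$.

We give a short proof of their theorem, including the critical value of $c$.
One approximation replaces $u$ by an array of finitely dependent normal
variables, about which only a first moment and a union bound are needed. The
lower bound for the Hausdorff dimension then follows from a nested-interval
argument in the complement of a hypothetical cover. The proof uses no Gaussian
maximal inequalities, hitting probabilities, auxiliary random fractals, or
Frostman measures, and it treats all $c$ off a single null set.\\

\noindent{\it Keywords:} Stochastic heat equation, fast points, Hausdorff
dimension, packing dimension, Baire category.\\

\noindent{\it AMS 2020 subject classification:} Primary 60H15; Secondary
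60G17, 28A78.
\end{abstract}

\section{Introduction}

Fix a non-random Lipschitz function $\sigma:\R\to\R$ and a space-time white
noise $\xi$. This note concerns the continuous solution $u$ of
\begin{equation}\label{SHE}
  \dot u=\tfrac12u''+\sigma(u)\xi\quad\text{on }(0,\infty)\times\R,
  \qquad u(0)\equiv1 .
\end{equation}
The solution is constant if $\sigma(1)=0$, so we suppose that
\[
  c_\star:=|\sigma(1)|/\pi^{1/4}>0 .
\]

At a fixed point $x$, the function $t\mapsto u(t,x)$ locally resembles a
fractional Brownian motion of index $1/4$ \cite{KSXZ}, and its peaks near $t=0$
have order $t^{1/4}\sqrt{\log\log(1/t)}$. Taller peaks occur at exceptional
points, which are analogues of the Brownian fast points of Orey and Taylor
\cite{OT}. They are recorded by the sets
\[
  \sU(c):=\left\{x\in[0,1]:\ \limsup_{t\downarrow0}
  \frac{u(t,x)-1}{t^{1/4}\sqrt{\log(1/t)}}\ge c\right\}\qquad[c>0].
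\]

We write $|A|$ for Lebesgue measure and $\cH^\gamma$ for $\gamma$-dimensional
Hausdorff measure, so that $\cH^0$ counts points. The Hausdorff, packing, and
upper Minkowski dimensions are $\dimh$, $\dimp$, and $\dimm$. Recall that
$\dimp A$ is the infimum of $\sup_i\dimm A_i$ over all countable covers of $A$
by bounded sets $A_i$; see Mattila \cite[Chapters 4 and 5]{Mattila}.

\begin{theorem}[Huang and Khoshnevisan \cite{HK}]\label{th:main}
With probability one, the following holds for every $c>0$. If $c\le c_\star$,
then
\[
  \dimp\sU(c)=1\quad\text{and}\quad
  \dimh\sU(c)=1-\frac{c^2\sqrt\pi}{|\sigma(1)|^2}.
\]
If $c>c_\star$, then $\sU(c)=\varnothing$.
\end{theorem}

In \cite{HK} the theorem is stated for one $c$ at a time, and the threshold is
written without the absolute value, as is appropriate when $\sigma(1)>0$. The
proof below also shows that $\sU(c)$ has infinite Hausdorff measure in its own
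dimension when $c<c_\star$.

The original proof first determines which deterministic sets are hit by the
Gaussian analogue of $\sU(c)$. That step uses Dudley's entropy bound, Gaussian
concentration, and a theorem of Joyce and Preiss. The result is carried over to
$u$ by a linearization estimate quoted from \cite{KSXZ}. The packing dimension
is then found by intersecting with independent limsup random fractals
\cite{KPX}, and the Hausdorff dimension by a codimension argument that is left
to the references. Sharper linearizations and other kinds of exceptional points
have since been studied by Khoshnevisan, Kim, and Mueller \cite{KKM}, Hu and Lee
\cite{HL}, and Khoshnevisan and Lee \cite{KL}, but we know of no other proof of
Theorem \ref{th:main}.

Two observations let us do without all of these results. First, we sample $u$
on a polynomial grid that is slightly finer than its natural scale. Ordinary
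H\"older continuity then controls $u$ between grid points, and no supremum of a
Gaussian field has to be estimated. Second, for $\gamma<1-(c/c_\star)^2$, every
interval of length $r^\gamma$ contains a peak of width $r$. This alone forces
the dimension to be at least $\gamma$, by the short deterministic argument of
Lemma \ref{lem:nested}.

Several ingredients are borrowed. Truncating the noise to gain independence is
done in \cite{HK}, and earlier by Conus, Joseph, and Khoshnevisan \cite{CJK}.
The moment computation in Proposition \ref{pr:approx} is a truncated form of the
usual linearization; compare \cite{KSXZ,KKM} and especially \cite[\S2]{KL}.
First-moment covers of fast points go back to \cite{OT}, and Baire category is
used for packing dimension in \cite{KPX}. The statement of Lemma
\ref{lem:nested} is of a known type: it belongs with Falconer's sets of large
intersection \cite{Falconer} and the mass transference principle of Beresnevich
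and Velani \cite{BV}. Jaffard \cite{Jaffard} applied a principle of this kind to
random multifractals. Our proof of the lemma works directly with covers, in the
spirit of the Hausdorff-content approach of Eriksson-Bique \cite{EB}; see also
He \cite{He}.

We end with what is taken from the basic theory of \eqref{SHE}. Let
$p_t(x):=(2\pi t)^{-1/2}\exp(-x^2/(2t))$. The equation is understood in the mild
sense of Walsh \cite{Walsh}:
\begin{equation}\label{mild}
  u(t,x)=1+\int_{(0,t)\times\R}p_{t-s}(x-y)\,\sigma(u(s,y))\,\xi(\d s\,\d y).
\end{equation}
Write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$. We use three standard facts.
\begin{enumerate}
\item[\bf F1.] (Burkholder--Davis--Gundy.) For each $k\ge2$ there is
  $C_k<\infty$ such that
  $\|\int\Phi\,\d\xi\|_k^2\le C_k\iint\|\Phi(s,y)\|_k^2\,\d s\,\d y$
  for every predictable $\Phi$ that makes the right side finite.
\item[\bf F2.] (Moments.) $\sup_{t\in[0,1],\,x\in\R}\|u(t,x)\|_k<\infty$ for each
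  $k\ge2$.
\item[\bf F3.] (H\"older continuity.) For each $\alpha\in(0,1/4)$ there is an
  a.s.\ finite $H$ such that
  $|u(t,x)-u(t',x')|\le H(|t-t'|+|x-x'|^2)^\alpha$ for all $t,t',x,x'\in[0,1]$.
\end{enumerate}
See \cite[Chapter 3]{Walsh} and \cite[Chapters 4 and 5]{CBMS}, and Chen and
Dalang \cite{CD} for H\"older continuity up to $t=0$.

\section{The discrete Gaussian case}

Everything in this section depends on an integer $m\ge3$, which will be taken
large. For $n\ge2$ and $0<t<1$ set
\[
  r_n:=n^{-m},\qquad t_n:=(nr_n)^2=n^{2-2m},\qquad
  h(t):=(t/\pi)^{1/4}\sqrt{\log(1/t)} .
\]
The \emph{cells of generation $n$} are the intervals
$I_{n,j}:=[jr_n,(j+1)r_n]$, for integers $0\le j<n^m$. To each cell we attach
the normal variable
\begin{equation}\label{Y}
  Y_{n,j}:=\frac1{h(t_n)}\int_{(0,t_n)\times W_{n,j}}
  p_{t_n-s}(jr_n-y)\,\xi(\d s\,\d y),
\end{equation}
where the window $W_{n,j}$ is the open interval with center $jr_n$ and radius
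$n\sqrt{t_n}=n^2r_n$. Thus the cells are smaller than the diffusive scale
$\sqrt{t_n}$, and the windows larger, by a factor of order $n$. We call
$I_{n,j}$ \emph{$\theta$-high} if $Y_{n,j}>\theta$.

\begin{lemma}\label{lem:Y}
Fix $\theta>0$. The probability $q_n$ that $I_{n,j}$ is $\theta$-high does not
depend on $j$, and
\[
  q_n=n^{-(m-1)\theta^2+o(1)}\qquad\text{as }n\to\infty .
\]
For fixed $n$, variables $Y_{n,j}$ whose indices $j$ are at least $2n^2$ apart
are mutually independent.
\end{lemma}

\begin{proof}
We have $\int p_s^2=(4\pi s)^{-1/2}$ and $p_s\le(2\pi s)^{-1/2}$. Also,
$\int_{|y|\ge n\sqrt t}p_s\le n^{-2}$ for $s\le t$, by Chebyshev's inequality.
Hence
\begin{equation}\label{kernel}
  \int_0^t\!\int_\R p_s(y)^2\,\d y\,\d s=\sqrt{t/\pi},\qquad
  \int_0^t\!\int_{|y|\ge n\sqrt t}p_s(y)^2\,\d y\,\d s\le\frac{\sqrt t}{n^2}.
\end{equation}
So $Y_{n,j}$ is centered normal, and its variance, which is the same for all
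$j$, is asymptotic to $1/\log(1/t_n)=1/(2(m-1)\log n)$. The normal tail estimate
gives the formula for $q_n$. Indices at least $2n^2$ apart have disjoint
windows, which gives the independence.
\end{proof}

Both halves of the argument turn on the expected number of $\theta$-high cells
in a stretch of length $r_n^\gamma$, namely
\begin{equation}\label{kappa}
  n^mr_n^\gamma q_n=n^{\kappa+o(1)},\qquad\text{where}\quad
  \kappa:=m(1-\theta^2-\gamma)+\theta^2 .
\end{equation}

\subsection{Upper bounds}

\begin{lemma}\label{lem:UB}
Let $\theta>0$ and $\gamma\ge0$ satisfy $\gamma>1-\theta^2$, and take $m$ so
large that $\kappa<-1$. Almost surely, the set of points that lie in
$\theta$-high cells of infinitely many generations is $\cH^\gamma$-null.
\end{lemma}

\begin{proof}
By \eqref{kappa}, the series $\sum_{n,j}r_n^\gamma\,\1\{Y_{n,j}>\theta\}$ has
finite mean, so it converges a.s. For every $N$, the set in question is covered
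by the $\theta$-high cells of generations $n\ge N$. The $\gamma$th powers of
their lengths add up to a tail of this series, which tends to $0$ as
$N\to\infty$. (If $\gamma=0$, there are only finitely many $\theta$-high cells,
and the set is empty.)
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:LB}
Let $\theta>0$ and $0<\gamma<1-\theta^2$, and take $m$ so large that $\kappa>2$.
Almost surely, for all large $n$, every closed interval of length $r_n^\gamma$
in $[0,1]$ contains a $\theta$-high cell of generation $n$.
\end{lemma}

\begin{proof}
Such an interval contains a run of $N_n:=\lfloor n^mr_n^\gamma\rfloor-1$
consecutive cells, and there are at most $n^m$ such runs. By Lemma \ref{lem:Y},
each run carries at least $N_n/(2n^2)$ independent variables $Y_{n,j}$. The
probability that some run has no $\theta$-high cell is therefore at most
\[
  n^m(1-q_n)^{N_n/(2n^2)}\le n^m\exp\left(-n^{\kappa-2+o(1)}\right).
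\]
This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

Let $0<\gamma<1$. Call a set $G\subset[0,1]$ \emph{$\gamma$-dense} if there are
arbitrarily small $r>0$ such that every closed interval of length $r^\gamma$ in
$[0,1]$ contains a closed interval $J\subset G$ of length $r$. Such a set is
dense in $[0,1]$, and it is $\gamma'$-dense for $0<\gamma'<\gamma$. The next
lemma is a deterministic counterpart of Baire's theorem for this notion.

\begin{lemma}\label{lem:nested}
If $G_1,G_2,\ldots$ are $\gamma$-dense, then $\cH^\gamma(\bigcap_kG_k)=\infty$.
\end{lemma}

\begin{proof}
Suppose that the measure is $M<\infty$. For any $\delta>0$ we can cover
$\bigcap_kG_k$ by open intervals $V_i$ with $|V_i|\le\delta$ and
$\sum_i|V_i|^\gamma\le M+1$. Fix such a cover with $\delta$ so small that
$\sum_i|V_i|\le\delta^{1-\gamma}(M+1)<1$. Then
\[
  K:=[0,1]\setminus\textstyle\bigcup_iV_i
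\]
is compact, has positive Lebesgue measure, and misses $\bigcap_kG_k$.

We claim that \emph{if $G$ is $\gamma$-dense and $I\subset[0,1]$ is a closed
interval with $|I\cap K|>0$, then some closed interval $J\subset I\cap G$ has
$|J\cap K|>0$.} Starting from $[0,1]$, the claim produces closed intervals
$J_1\supset J_2\supset\cdots$ with $J_k\subset G_k$ and
$J_k\cap K\ne\varnothing$. By compactness, $K$ then meets $\bigcap_kG_k$, which
is a contradiction.

To prove the claim, put
\[
  f_r(x):=\sum_i\min\left(\frac{|V_i|}{r},1\right)
  \1\left\{V_i\cap[x,x+r^\gamma]\ne\varnothing\right\}.
\]
A point $x\in K$ is not in $V_i$. So the $i$th term vanishes at $x$ unless $x$
lies to the left of $V_i$, within distance $r^\gamma$. Since $z\le z^\gamma$ on
$[0,1]$, it follows that
\[
  \int_Kf_r(x)\,\d x\le\sum_ir^\gamma\min\left(\frac{|V_i|}{r},1\right)
  \le\sum_i\min(|V_i|,r)^\gamma .
\]
The last sum tends to $0$ as $r\downarrow0$, by dominated convergence. Choose
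$r$ as in the definition of $\gamma$-density, and so small that
$r^\gamma+\int_Kf_r<|I\cap K|$. By Markov's inequality, some $x\in I\cap K$
satisfies both $[x,x+r^\gamma]\subset I$ and $f_r(x)<1$. Let
$J\subset G\cap[x,x+r^\gamma]$ be a closed interval of length $r$. Then
\[
  |J\setminus K|\le\sum_i|J\cap V_i|\le rf_r(x)<|J|,
\]
and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Replacing $(\sigma,\xi)$ by $(-\sigma,-\xi)$ does not change $u$, so we assume
that $\sigma(1)>0$. The following proposition ties $u$ to the array \eqref{Y}.

\begin{proposition}\label{pr:approx}
For every $m\ge3$, almost surely,
\[
  \lim_{n\to\infty}\ \max_{0\le j<n^m}\
  \sup_{t\in[t_{n+1},t_n]}\ \sup_{x\in I_{n,j}}
  \left|\frac{u(t,x)-1}{\sigma(1)h(t_n)}-Y_{n,j}\right|=0 .
\]
\end{proposition}

\begin{proof}
Let $k:=m+2$; the constants implied by $\lesssim$ depend only on $m$ and
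$\sigma$. By {\bf F2}, $\|\sigma(u(s,y))\|_k\lesssim1$ for $s\le1$ and $y\in\R$.
Then \eqref{mild}, {\bf F1}, and \eqref{kernel} give
\[
  \|\sigma(u(s,y))-\sigma(1)\|_k\lesssim\|u(s,y)-1\|_k\lesssim s^{1/4}.
\]
The error at a grid point,
$D_{n,j}:=u(t_n,jr_n)-1-\sigma(1)h(t_n)Y_{n,j}$, equals
\[
  \int_{(0,t_n)\times\R}p_{t_n-s}(jr_n-y)
  \Big[\sigma(u(s,y))-\sigma(1)\1\{y\in W_{n,j}\}\Big]\,\xi(\d s\,\d y).
\]
The $L^k(\Omega)$-norm of the bracket is $\lesssim t_n^{1/4}$ inside the window
and $\lesssim1$ outside it. Therefore {\bf F1} and \eqref{kernel} yield
\[
  \|D_{n,j}\|_k^2\lesssim t_n+n^{-2}\sqrt{t_n}\le2n^{-2}\sqrt{t_n},
\]
because $\sqrt{t_n}=n^{1-m}\le n^{-2}$. Consequently,
\[
  \E\sum_{n,j}\left|t_n^{-1/4}D_{n,j}\right|^k\lesssim\sum_nn^{m-k}<\infty,
\]
and so $\max_j|D_{n,j}|=o(t_n^{1/4})$ a.s.

Now let $t\in[t_{n+1},t_n]$ and $x\in I_{n,j}$. By the mean value theorem,
\[
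  |t-t_n|+|x-jr_n|^2\le(2m-2)n^{1-2m}+n^{-2m}\le2m\,n^{1-2m}.
\]
The exponent $\alpha:=(m-1)/(4m-2)$ is less than $1/4$ and satisfies
$n^{(1-2m)\alpha}=t_n^{1/4}$. Thus {\bf F3} gives
$|u(t,x)-u(t_n,jr_n)|\le(2m)^\alpha Ht_n^{1/4}$. Both errors are $o(h(t_n))$,
uniformly in $j$, $t$, and $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Off one null set, the conclusion of Proposition \ref{pr:approx} holds for all
$m$, and those of Lemmas \ref{lem:UB} and \ref{lem:LB} hold for all admissible
$(\theta,\gamma,m)$ with $\theta$ and $\gamma$ rational. Fix an outcome off this
null set; the rest of the argument is deterministic. Given $c>0$, put
\[
  a:=\frac c{c_\star},\qquad X(t,x):=\frac{u(t,x)-1}{\sigma(1)h(t)} .
\]
Then $\sU(c)=\{x\in[0,1]:\limsup_{t\downarrow0}X(t,x)\ge a\}$, and the asserted
Hausdorff dimension is $1-a^2$.

\medskip\noindent\emph{Upper bounds.}
Take rationals $\theta\in(0,a)$ and $\gamma\ge0$ with $\gamma>1-\theta^2$, and
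take $m$ as in Lemma \ref{lem:UB}. Since $t_{n+1}/t_n\to1$, we have
$h(t)/h(t_n)\to1$ uniformly for $t\in[t_{n+1},t_n]$. Proposition
\ref{pr:approx} therefore shows that every point of $\sU(c)$ lies in
$\theta$-high cells of infinitely many generations. Hence
$\cH^\gamma(\sU(c))=0$. If $a>1$, we may take $\theta>1$ and $\gamma=0$, and so
$\sU(c)=\varnothing$. If $a\le1$, we may take $\gamma$ arbitrarily close to
$1-a^2$, and so $\dimh\sU(c)\le1-a^2$.

\medskip\noindent\emph{Lower bounds.}
Let $a\le1$. We have $\sU(c)=\bigcap_{k\ge1}G_k$, where
\[
  G_k:=\left\{x\in[0,1]:\ X(t,x)>a-\tfrac1k
  \text{ for some }t\in\left(0,\tfrac1k\right)\right\}
\]
is open in $[0,1]$ because $u$ is continuous. Given $k$, choose positive
rationals $\theta$ and $\gamma$ with
\[
  a-\tfrac1k<\theta<a\quad\text{and}\quad 1-a^2<\gamma<1-\theta^2,
\]
and take $m$ as in Lemma \ref{lem:LB}. By Proposition \ref{pr:approx} with
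$t=t_n$, the set $G_k$ contains every $\theta$-high cell of generation $n$ once
$n$ is large. By Lemma \ref{lem:LB}, $G_k$ is $\gamma$-dense.

In particular, every $G_k$ is open and dense in $[0,1]$. By Baire's theorem,
$\sU(c)$ is nonempty, and any countable cover of it by bounded sets has a member
that is dense in some interval. That member has upper Minkowski dimension $1$.
Hence $\dimp\sU(c)=1$.

If $a=1$, the upper bound already gives $\dimh\sU(c)=0$. If $a<1$, then every
$G_k$ is $(1-a^2)$-dense, and Lemma \ref{lem:nested} gives
$\cH^{1-a^2}(\sU(c))=\infty$. Thus $\dimh\sU(c)=1-a^2$ in both cases.
\end{proof}

\end{document}
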